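\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\FT}{FT}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We show that the divisor function up to $x$ is equidistributed in the reduced residue classes modulo every smooth squarefree $q\le x^{2/3+1/111-\eps}$. The best exponent known before was about $\frac23+\frac1{232}$, due to Wu and Xi. We also show that, for large smooth squarefree $q$ and $(a,q)=1$, every square of side $q^{37/50+\eps}$ contains a solution of $uv\equiv a$ mod $q$. The proof applies $q$-van der Corput differencing to both variables of a double sum at once. It rests on a square-root bound for two-dimensional sums of products of Kloosterman sums, valid outside a bounded set of frequencies.
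\end{abstract}

\title{On the divisor function and modular hyperbolas for smooth moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper is about the distribution of the divisor function $\tau(n)$ in a single arithmetic progression. For $(a,q)=1$, put
\[
E(x;q,a)=\sum_{\substack{n\le x\\ n\equiv a\,(q)}}\tau(n)-\frac1{\phi(q)}\sum_{\substack{n\le x\\ (n,q)=1}}\tau(n).
\]
One asks for the largest $\theta$ with the following property: for each $\eps>0$ there is $\sigma>0$ such that
\begin{equation}\label{equ:goal}
E(x;q,a)\ll_\eps \frac{x^{1-\sigma}}{q}\qquad\text{whenever } q\le x^{\theta-\eps}.
\end{equation}
It is conjectured that $\theta=1$ is admissible. Selberg and Hooley (see \cite{Hooley}) obtained $\theta=\frac23$ from Weil's bound for Kloosterman sums, and this is still the record for general $q$. Larger moduli can be treated on average over $q$, as in the work of Fouvry and Iwaniec~\cite{FI} and of Grimmelt and Merikoski~\cite{GM}. Khan~\cite{Khan} went beyond $\frac23$ for $q=p^k$ with $p$ an odd prime and $k\ge7$ fixed.

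\medskip
Our concern is with squarefree moduli which are $x^\delta$-smooth, that is, free of prime factors larger than $x^\delta$. Irving~\cite{Irving} proved that \eqref{equ:goal} holds for such moduli with $\theta=\frac23+\frac1{246}$, provided $\delta$ is small in terms of $\eps$. Wu and Xi~\cite{WuXi} then developed a theory of exponent pairs for trace functions, which gave $\theta=\frac23+\frac{55}{12756}\approx\frac23+\frac1{232}$. Our main result more than doubles the gain over $\frac23$.

\begin{thm}\label{thm:divisor}
Let $\varpi,\delta>0$ satisfy $111\varpi+18\delta<1$, and put $\sigma=(1-111\varpi-18\delta)/180$. Let $x\ge2$, let $q\le x^{2/3+\varpi}$ be squarefree and $x^\delta$-smooth, and let $(a,q)=1$. Then for every $\eps>0$,
\[
E(x;q,a)\ll_\eps\frac{x^{1-\sigma+\eps}}{q}.
\]
In particular, \eqref{equ:goal} holds for smooth squarefree moduli with $\theta=\frac23+\frac1{111}=\frac{25}{37}$.
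\end{thm}

This remains far from the conjectured exponent $1$, and the method says nothing new about prime moduli. The value $\frac{25}{37}=1-\frac{12}{37}$ corresponds to the exponent $\frac{12}{37}$ which Chen~\cite{Chen} and Kolesnik~\cite{Kolesnik} obtained from two-dimensional exponential sums in the circle and divisor problems.

\medskip
Theorem~\ref{thm:divisor} follows from a count of the points of the modular hyperbola $uv\equiv a$ mod $q$ in a \emph{box}, by which we mean a product of two finite intervals of integers. Weil's bound gives this count with error $O(q^{1/2+\eps})$. We obtain a smaller error for boxes with about $q^{3/2}$ points or fewer, whatever their shape and position.

\begin{thm}\label{thm:boxes}
Let $y>1$, let $q$ be squarefree and $y$-smooth, and let $(a,q)=1$. For every box $B$ and every $\eps>0$,
\[
\sum_{\substack{(u,v)\in B\\ uv\equiv a\,(q)}}1-\frac1{\phi(q)}\sum_{\substack{(u,v)\in B\\ (uv,q)=1}}1
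\ll_\eps q^\eps\left(|B|^{1/6}q^{7/30}y^{1/5}+q^{43/90}y^{1/10}\right).
\]
\end{thm}

The classical side length $q^{3/4+\eps}$ can therefore be reduced as follows.

\begin{cor}\label{cor:small}
Let $\eps>0$, and let $q$ be squarefree, $q^\eps$-smooth and sufficiently large in terms of $\eps$. If $(a,q)=1$ and $I$, $J$ are intervals which each contain at least $q^{37/50+\eps}$ integers, then $uv\equiv a$ {\rm mod} $q$ has a solution with $u\in I$ and $v\in J$.
\end{cor}

\subsection{An outline of the proof of Theorem 1}\label{ssec:outline}
This subsection is only a guide to the argument, and it ignores factors $q^\eps$.

\medskip
Write $x=q^{3/2}/W$. Opening $\tau$ and completing both variables leads to double sums of normalized Kloosterman sums. In the hardest case the two variables have the same length, and the task is to save a factor $W$:
\begin{equation}\label{equ:task}
\sum_{m\asymp N}\sum_{n\asymp N}\Kl(amn;q)\ll\frac{N^2}{W},\qquad N^2=q^{1/2}W.
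\end{equation}
Factor $q=q_0q_1q_2q_3$. In Heath-Brown's $q$-van der Corput method~\cite{HB78}, the factors $q_1,q_2,q_3$ are removed by three applications of the Cauchy--Schwarz inequality, and what is left is completed modulo $q_0$. The $i$-th application needs $W^{2^i}$ different shifts, and the completion must save $W^8$.

\subsubsection{Differencing in one variable}
Suppose that $m$ is summed trivially. There are $N/q_i$ multiples of $q_i$ by which $n$ can be shifted, so the largest possible $q_i$ is $N/W^{2^i}$. Completion saves $N/q_0^{1/2}$, so the largest possible $q_0$ is $N^2/W^{16}$. Altogether $q=N^5/W^{30}$. This means $W=q^{1/110}$, which gives Irving's exponent.

\subsubsection{Differencing in two variables}
We shift the pair $(m,n)$ by vectors of $q_i\Z^2$. There are $(N/q_i)^2$ of these, so we may take $q_i=N/W^{2^{i-1}}$. If the complete sums have square-root cancellation in both variables, completion saves $N^2/q_0$, and we may take $q_0=N^2/W^8$. Now $q=N^5/W^{15}$, so that $W=q^{1/50}$ and $x=q^{37/25}$.

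\medskip
Differencing modulo $q$ in several variables goes back to Heath-Brown~\cite{HB94}, and Xi~\cite{Xi} used a double $q$-van der Corput process for the ternary divisor function. Stadlmann~\cite{Stadlmann} also reduces the diagonal of this process by keeping a second variable inside the square.

\subsubsection{The complete sums}
The main difficulty lies in the sums
\begin{equation}\label{equ:introcomplete}
\sum_{m,n\in\F_p}e_p(um+vn)\prod_{j=1}^{8}\Kl\big(a(m+b_j)(n+c_j);p\big),\qquad p\mid q_0.
\end{equation}
General stratification results give the bound $O(p)$ only for $(u,v)$ outside a curve. With a single Kloosterman factor such a curve does occur: the sum then has size $p^{3/2}$ along $uv=a$. We cannot afford this. There are $(q_0/N)^2=W^{10}$ relevant frequencies, a curve might contain $W^5$ of them, and each of those might be too large by a factor $q_0^{1/2}=W^9$.

\medskip
We prove that \eqref{equ:introcomplete} is $O(p)$ outside a \emph{bounded} set of $(u,v)$, for large $p$, whenever none of the three shifts vanishes modulo $p$. By irreducibility, it is enough to show that the Fourier transform of the associated perverse sheaf is not supported on a curve. We do so by comparing weights along one of the lines $m=-b_j$.

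\subsection{Notation}

\subsubsection{Basics}
The letter $p$ denotes a prime, and $\overline t$ is the inverse of $t$ to the modulus in question. The number of points of a box $B$ is $|B|$. For $h=(h',h'')\in\Z^2$ we write $(h,r)$ for the greatest common divisor of $h'$, $h''$ and $r$. A function on $\Z^2$ is \emph{$r$-periodic} if it is invariant under translation by $r\Z^2$, and \emph{$1$-bounded} if its absolute value is at most $1$. We put
\[
\partial_hG(z)=G(z+h)\overline{G(z)}.
\]
Implied constants may depend on $\eps$. In factors such as $q^\eps$, the value of $\eps$ may change from line to line.

\subsubsection{Kloosterman sums}
We write $e(t)=\exp(2\pi it)$, $e_q(t)=e(t/q)$ and
\[
S(m,n;q)=\sum_{\substack{t\,(q)\\ (t,q)=1}}e_q(mt+n\overline t),\qquad \Kl(n;q)=q^{-1/2}S(1,n;q).
\]
These sums are real. For coprime $r$ and $s$, the Chinese Remainder Theorem gives
\begin{equation}\label{equ:crt}
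\Kl(n;rs)=\Kl(n\overline s^2;r)\,\Kl(n\overline r^2;s).
\end{equation}
We have $\Kl(0;p)=-p^{-1/2}$, and Weil's bound gives $|\Kl(n;q)|\le\tau(q)$ for squarefree $q$ and all $n$. Moreover, $S(m,n;p)-S(1,mn;p)$ equals $p$ if $p\mid(m,n)$ and vanishes otherwise. Multiplying over the prime factors of a squarefree $q$, we get Selberg's identity
\begin{equation}\label{equ:selberg}
S(m,an;q)=\sum_{d\mid(m,n,q)}d\,S\left(1,\frac{amn}{d^2};\frac qd\right)\qquad\text{for }(a,q)=1.
\end{equation}
Finally, for a box $B$ and $\xi=(\xi',\xi'')\in\mathbb R^2$, we set
\[
\Sigma(B,\xi;a,q)=\sum_{(m,n)\in B}e(\xi'm+\xi''n)\Kl(amn;q).
\]

\section{Key propositions}

This section contains the statements of two propositions, and the deduction of the results of the introduction from the first of them. Proposition~\ref{prop:double} is proved in Section~\ref{sec:corput}, using Proposition~\ref{prop:complete}, which is proved in Section~\ref{sec:complete}.

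\subsection{Double sums of Kloosterman sums}

\begin{prop}\label{prop:double}
Let $k\ge1$, let $q=q_0q_1\cdots q_k$ be squarefree and let $(a,q)=1$. If $B$ is a box with $L\ge1$ points and $\xi\in\mathbb R^2$, then
\[
\Sigma(B,\xi;a,q)\ll_{k,\eps}q^\eps L\left(\sum_{i=1}^k\left(\frac{q_i^2}{L}\right)^{1/2^i}+\left(\frac{q_0}{L}\right)^{1/2^k}+q_0^{-1/2^{k+1}}\right).
\]
\end{prop}

For smooth $q$ we are free to choose the factorization.

\begin{lemma}[Choice of factors]\label{lem:smooth}
Let $y>1$, let $q$ be squarefree and $y$-smooth, and let $(a,q)=1$. If $B$ is a box with at most $L$ points and $\xi\in\mathbb R^2$, then
\[
\Sigma(B,\xi;a,q)\ll q^\eps\left(L^{5/6}q^{1/15}y^{1/5}+Lq^{-1/45}y^{1/10}\right).
\]
\end{lemma}

\begin{proof}
We may assume that $L=|B|\ge1$. Put
\[
L_1=\min\{L,\,q^{8/15}y^{3/5}\},\qquad W=L_1^{1/6}q^{-1/15}y^{-1/5}.
\]
It suffices to prove the bound $q^\eps L/W$. This is trivial if $W\le1$, so assume $W>1$. From $L_1^3\le q^{8/5}y^{9/5}$ we get $W^{24}y^3\le L_1$. Hence the numbers $Q_i=L_1^{1/2}W^{-2^{i-1}}$, for $i=1,2,3$, are at least $1$, and
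\[
\frac q{Q_1Q_2Q_3}=\frac{L_1}{W^8y^3}\ge W^{16}>1.
\]
If $r$ is $y$-smooth and $1\le Q<r$, the largest divisor of $r$ not exceeding $Q$ lies in $(Q/y,Q]$. Using this three times, we write $q=q_0q_1q_2q_3$ with $Q_i/y<q_i\le Q_i$ for $i=1,2,3$. Then $W^{16}\le q_0\le L_1/W^8$. Each term in the bracket of Proposition~\ref{prop:double}, with $k=3$, is now at most $1/W$.
\end{proof}

\subsubsection{Proof of Theorem $2$ $($assuming Proposition $1)$}
Let $B=I\times J$, and let $\mathcal N(a)$ be the number of $(u,v)\in B$ with $uv\equiv a$ mod $q$. Put $F_I(t)=\sum_{u\in I}e(-ut)$, and define $F_J$ likewise. By Fourier inversion on $(\Z/q\Z)^2$, followed by \eqref{equ:selberg} with $r=q/d$,
\begin{align*}
\mathcal N(a)&=\frac1{q^2}\sum_{m,n\,(q)}S(m,an;q)F_I\Big(\frac mq\Big)F_J\Big(\frac nq\Big)\\
&=\frac1q\sum_{r\mid q}\frac1{r^{1/2}}\sum_{m,n\,(r)}\Kl(amn;r)F_I\Big(\frac mr\Big)F_J\Big(\frac nr\Big).
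\end{align*}
The quantity to be estimated is the difference between $\mathcal N(a)$ and its mean over the reduced classes $a$. Terms with $r\mid m$ or $r\mid n$ do not depend on $a$, so they cancel in this difference. It remains to bound the other terms uniformly in $a$.

\medskip
Fix $r$ and take $m,n\in(-r/2,r/2]\setminus\{0\}$. Split the sum into $O(\log^2 2r)$ pieces, on each of which $m$ and $n$ have fixed signs, $M\le|m|<2M$ and $N\le|n|<2N$, where $M$ and $N$ are powers of $2$.

We claim that on such a range $F_I(m/r)$ is a linear combination of functions $e(\xi'm)1_{I'}(m)$, with $I'$ a subinterval of the range, whose coefficients have absolute sum $O(\min\{|I|,r/M\})$. The definition of $F_I$ gives a combination with absolute sum $|I|$. Alternatively, if $I=[u_0,u_1)$ with $u_0,u_1\in\Z$, then
\[
F_I\Big(\frac mr\Big)=\frac{e_r(-u_0m)-e_r(-u_1m)}{1-e_r(-m)}.
\]
The reciprocal of the denominator has supremum and total variation $O(r/M)$ on the range, so partial summation gives a combination with absolute sum $O(r/M)$. This proves the claim, and $F_J$ is treated in the same way.

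\medskip
Put $L=MN$. By Lemma~\ref{lem:smooth}, applied to the modulus $r$, the piece contributes
\[
\ll\frac{q^\eps}{qr^{1/2}}\min\left\{|B|,\frac{r^2}L\right\}\left(L^{5/6}r^{1/15}y^{1/5}+Lr^{-1/45}y^{1/10}\right).
\]
We bound the minimum by $|B|^{1/6}(r^2/L)^{5/6}$ for the first term and by $r^2/L$ for the second. The result is
\[
\ll q^{-1+\eps}\left(|B|^{1/6}r^{37/30}y^{1/5}+r^{133/90}y^{1/10}\right).
\]
Summing over the pieces and over $r\mid q$ gives Theorem~\ref{thm:boxes}. \qed

\subsubsection{Proof of Theorem $1$}
Put $\Delta=x^{-\sigma}$ and $U_j=(1+\Delta)^j$. For each $j\ge0$ with $U_j\le x$, let $B_j$ be the box of integer points with $U_j\le u<U_{j+1}$ and $1\le v\le x/U_j$. These $O(\Delta^{-1}\log x)$ boxes are disjoint, and each has at most $2x$ points. Their union contains every $(u,v)\in\mathbb N^2$ with $uv\le x$, and all its other points have $x<uv\le(1+\Delta)x$. Since $\Delta x\ge q$, the divisor bound shows that including these other points changes $E(x;q,a)$ by $O(\Delta x^{1+\eps}/q)$.

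\medskip
Apply Theorem~\ref{thm:boxes} to each $B_j$, with $y=x^\delta$. We have
\[
x^{-5/6}q^{37/30}y^{1/5}\le x^{-(1-111\varpi-18\delta)/90}=x^{-2\sigma}
\]
and
\[
x^{-1}q^{133/90}y^{1/10}\le x^{-(4-399\varpi-27\delta)/270}\le x^{-2\sigma}.
\]
So each box gives an error $O(x^{1-2\sigma+\eps}/q)$, and in total
\[
E(x;q,a)\ll\frac{x^{1+\eps}}q\left(\Delta+\Delta^{-1}x^{-2\sigma}\right)\ll\frac{x^{1-\sigma+\eps}}q.
\]
This proves Theorem~\ref{thm:divisor}. \qed

\subsubsection{Proof of Corollary $1$}
We may assume that $I$ and $J$ each contain exactly $U=\lceil q^{37/50+\eps}\rceil$ integers. Of these, $U\phi(q)/q+O(\tau(q))$ are coprime to $q$. The main term in Theorem~\ref{thm:boxes} is therefore $q^{12/25+2\eps+o(1)}$. With $y=q^\eps$, the error is at most $q^{12/25+8\eps/15+o(1)}$, because $\frac{43}{90}<\frac{12}{25}$. Hence the number of solutions is positive for large $q$. \qed

\subsection{Complete sums}

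The functions which remain after differencing have the following shape.

\begin{defn}\label{def:admissible}
A function $\Phi:\F_p^2\to\mathbb R$ is an \emph{admissible product of length $s$} if
\[
\Phi(m,n)=\prod_{j=1}^s\Kl\big(a(m+b_j)(n+c_j);p\big),
\]
where $a\in\F_p^\times$ and at least two distinct points of $\F_p^2$ occur an odd number of times in the list $(b_1,c_1),\dots,(b_s,c_s)$.
\end{defn}

This class is closed under interchanging $m$ and $n$. It is also closed under the substitutions $z\mapsto z_0+gz$ with $z_0\in\F_p^2$ and $g\in\F_p^\times$.

\begin{prop}\label{prop:complete}
Let $\Phi$ be an admissible product of length $s$ on $\F_p^2$.
\begin{enumerate}[{\rm(i)}]
\item For all $m,v\in\F_p$,
\[
\sum_{n\in\F_p}\Phi(m,n)e_p(vn)\ll_sp^{1/2}.
\]
\item There is a set $\mathcal E\subseteq\F_p^2$ with $|\mathcal E|\ll_s1$ such that for all $(u,v)\notin\mathcal E$,
\[
\sum_{m,n\in\F_p}\Phi(m,n)e_p(um+vn)\ll_sp.
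\]
\end{enumerate}
\end{prop}

Part (i) is a direct consequence of work of Fouvry, Kowalski and Michel~\cite{FKM}. It shows that the sum in (ii) is $O_s(p^{3/2})$ on $\mathcal E$. The new statement is (ii).

\section{The $q$-van der Corput method in two variables}\label{sec:corput}

Here we deduce Proposition~\ref{prop:double} from Proposition~\ref{prop:complete}.

\subsection{One differencing step}

Let $B$ be a box whose sides contain $M\ge1$ and $N\ge1$ integers, and put $L=MN$. For $r\in\mathbb N$ set
\[
H(r)=\lceil M/r\rceil\lceil N/r\rceil,\qquad
\mathcal S(r)=\big\{(h',h'')\in\Z^2\setminus\{0\}:|h'|<\lceil M/r\rceil,\ |h''|<\lceil N/r\rceil\big\}.
\]
Then $H(r)\ge L/r^2$ and $|\mathcal S(r)|\le4H(r)$. We allow $r$ to exceed $M$ or $N$, so thin boxes need no separate treatment.

\begin{lemma}[Removing a periodic factor]\label{lem:step}
Let $F,G:\Z^2\to\mathbb C$ be $1$-bounded. Suppose that $F$ is $r$-periodic and that $G$ is supported on $B$. Then
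\[
\bigg|\frac1L\sum_zF(z)G(z)\bigg|^2\le\frac4{H(r)}+\frac4{H(r)}\sum_{h\in\mathcal S(r)}\bigg|\frac1L\sum_z\partial_{rh}G(z)\bigg|.
\]
\end{lemma}

\begin{proof}
Let $\mathcal J$ be the set of $(j',j'')\in\Z^2$ with $0\le j'<\lceil M/r\rceil$ and $0\le j''<\lceil N/r\rceil$. By periodicity,
\[
H(r)\sum_zF(z)G(z)=\sum_zF(z)\sum_{j\in\mathcal J}G(z+rj).
\]
Since $rj'<M$ and $rj''<N$, the inner sum vanishes for all but at most $4L$ values of $z$. By the Cauchy--Schwarz inequality, the square of the absolute value is at most
\[
4L\sum_{j_1,j_2\in\mathcal J}\bigg|\sum_z\partial_{r(j_1-j_2)}G(z)\bigg|.
\]
Each difference $j_1-j_2$ lies in $\mathcal S(r)\cup\{0\}$ and occurs at most $H(r)$ times. For the difference $0$, the sum over $z$ is at most $L$. Dividing by $H(r)^2L^2$ gives the lemma.
\end{proof}

We will also need an average of greatest common divisors. With $A=\lceil M/r\rceil$ and $A'=\lceil N/r\rceil$, the number of $h\in\mathcal S(r)\cap d\Z^2$ is at most $(2A/d+1)(2A'/d+1)-1\le8H(r)/d$. Therefore
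\begin{equation}\label{equ:gcd}
\sum_{h\in\mathcal S(r)}(h,q_0)\le8\tau(q_0)H(r).
\end{equation}

\subsection{Completion}

\begin{lemma}[Incomplete sums of admissible products]\label{lem:completion}
Let $r$ be squarefree. For each $p\mid r$ let $\Phi_p$ be an admissible product of length $s$ on $\F_p^2$, and put $\Phi=\prod_{p\mid r}\Phi_p$. Then for every box $B$,
\[
\sum_{z\in B}\Phi(z)\ll_{s}r^\eps\left(r+\frac{|B|}{r^{1/2}}\right).
\]
\end{lemma}

\begin{proof}
Write $B=I\times J$, with $M=|I|$ and $N=|J|$. By symmetry we may assume $M\le N$. Recall that $F_I(t)=\sum_{m\in I}e(-mt)\ll\min\{M,\|t\|^{-1}\}$, where $\|t\|$ is the distance from $t$ to $\Z$. For $d\mid r$ and any $u_0$, this gives
\begin{equation}\label{equ:geometric}
\sum_{\substack{u\,(r)\\ u\equiv u_0\,(d)}}\Big|F_I\Big(\frac ur\Big)\Big|\ll M+\frac rd\log2r,
\end{equation}
and similarly for $F_J$.

\medskip
\textbf{Case 1: $N>r$.} By the Chinese Remainder Theorem and Proposition~\ref{prop:complete}(i), we have $\sum_{n\,(r)}\Phi(m,n)e_r(vn)\ll r^{1/2+\eps}$ for all $m$ and $v$. We complete the sum over $n$ and use \eqref{equ:geometric} with $d=1$. This gives
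\[
\sum_{z\in B}\Phi(z)\ll Mr^{-1/2+\eps}(N+r)\ll|B|r^{-1/2+\eps}.
\]

\textbf{Case 2: $N\le r$.} Put $\widehat\Phi(u,v)=\sum_{m,n\,(r)}\Phi(m,n)e_r(um+vn)$. This is the product over $p\mid r$ of the corresponding sums for $\Phi_p$, taken at the frequencies $\overline{(r/p)}\,(u,v)$. So Proposition~\ref{prop:complete} gives sets $\mathcal E_p\subseteq\F_p^2$ of size $O_s(1)$ such that
\[
|\widehat\Phi(u,v)|\ll r^{1+\eps}\sum_{d\mid r}d^{1/2}\,1_{\mathcal E_d}(u,v).
\]
Here $\mathcal E_d$ is the set of pairs which reduce into $\mathcal E_p$ for every $p\mid d$. It is a union of $O(r^\eps)$ cosets of $d\Z^2$. Completing both variables and using \eqref{equ:geometric}, we find that
\begin{align*}
\sum_{z\in B}\Phi(z)&=\frac1{r^2}\sum_{u,v\,(r)}\widehat\Phi(u,v)F_I\Big(\frac ur\Big)F_J\Big(\frac vr\Big)\\
&\ll r^{-1+\eps}\sum_{d\mid r}d^{1/2}\Big(M+\frac rd\Big)\Big(N+\frac rd\Big)
\ll r^\eps\left(\frac{MN}{r^{1/2}}+M+N+r\right).
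\end{align*}
Since $M+N\le2r$, this is the required bound.
\end{proof}

\subsection{Products over the vertices of a cube}

The next lemma shows that differencing produces admissible products. Irving~\cite{Irving} uses a parity statement of this kind in one dimension.

\begin{lemma}[Vertices of odd multiplicity]\label{lem:parity}
Let $k\ge1$ and $p>k+1$, and let $w_1,\dots,w_k\in\F_p^2$ be non-zero. Then at least two distinct points occur an odd number of times among the $2^k$ sums $\sum_i\omega_iw_i$ with $\omega\in\{0,1\}^k$.
\end{lemma}

\begin{proof}
Up to scaling there are $p+1$ non-zero linear forms on $\F_p^2$, and each $w_i$ is killed by exactly one of them. So there is a form $\lambda$ with $\lambda(w_i)\ne0$ for all $i$. As $p$ is odd, $\overline\F_2$ contains a primitive $p$-th root of unity $\zeta$. In that field,
\[
\sum_{\omega\in\{0,1\}^k}\zeta^{\lambda(\sum_i\omega_iw_i)}=\prod_{i=1}^k\big(1+\zeta^{\lambda(w_i)}\big)\ne0.
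\]
Hence some point has odd multiplicity. The multiplicities add up to the even number $2^k$, so there is a second such point.
\end{proof}

\begin{lemma}[Differenced sums]\label{lem:differenced}
Let $q_0$ be squarefree, let $(a,q_0)=1$ and put $K(m,n)=\Kl(amn;q_0)$. For $k\ge1$, any $w_1,\dots,w_k\in\Z^2$ and any box $B$,
\[
\sum_{z\in B}\partial_{w_1}\cdots\partial_{w_k}K(z)\ll_kq_0^\eps\left(q_0+\frac{|B|}{q_0^{1/2}}\right)\prod_{i=1}^k(w_i,q_0).
\]
\end{lemma}

\begin{proof}
Let $g$ be the product of the primes $p\mid q_0$ for which $p\le k+1$ or some $w_i$ vanishes modulo $p$. Then $g\ll_k\prod_i(w_i,q_0)$. By \eqref{equ:crt}, the summand is a product of functions $\Phi_p$ on $\F_p^2$, one for each $p\mid q_0$, with $|\Phi_p|\le2^{2^k}$. By Lemma~\ref{lem:parity}, $\Phi_p$ is an admissible product of length $2^k$ whenever $p\nmid g$.

Split $B$ according to the $g^2$ classes $z_0$ modulo $g$, and write $z=z_0+gz'$. Then $z'$ runs over a box $B(z_0)$, and $\sum_{z_0}|B(z_0)|=|B|$. The factors with $p\mid g$ do not depend on $z'$, and the others are admissible products in $z'$. Lemma~\ref{lem:completion}, with $r=q_0/g$, bounds the whole sum by
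\[
\ll q_0^\eps\sum_{z_0}\left(\frac{q_0}g+\frac{|B(z_0)|g^{1/2}}{q_0^{1/2}}\right)\le q_0^\eps g\left(q_0+\frac{|B|}{q_0^{1/2}}\right).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition 1}

By \eqref{equ:crt} there are $a_i$ with $(a_i,q_i)=1$ such that
\[
\Kl(amn;q)=\tau(q)\prod_{i=0}^kF_i(m,n),\qquad\text{where }F_i(m,n)=\frac{\Kl(a_imn;q_i)}{\tau(q_i)}.
\]
Each $F_i$ is $1$-bounded and $q_i$-periodic. Write $H_i=H(q_i)$ and $\mathcal S_i=\mathcal S(q_i)$. For $0\le j\le k$ define
\begin{align*}
G_j(z)&=1_B(z)\,e(\xi\cdot z)\,F_0(z)\prod_{j<i\le k}F_i(z),\\
T_j&=\frac1{H_1\cdots H_j}\sum_{h_1\in\mathcal S_1}\cdots\sum_{h_j\in\mathcal S_j}\bigg|\frac1L\sum_z\partial_{q_1h_1}\cdots\partial_{q_jh_j}G_j(z)\bigg|.
\end{align*}
In particular, $|\Sigma(B,\xi;a,q)|=\tau(q)LT_0$.

\medskip
Let $1\le j\le k$, and let $\partial$ stand for $\partial_{q_1h_1}\cdots\partial_{q_{j-1}h_{j-1}}$. Then $\partial G_{j-1}=(\partial F_j)(\partial G_j)$. Both factors are $1$-bounded, the first is $q_j$-periodic, and the second is supported on $B$. We apply the Cauchy--Schwarz inequality to the sums over $h_1,\dots,h_{j-1}$, and then Lemma~\ref{lem:step}. Since $|\mathcal S_i|\le4H_i$, this gives
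\[
T_{j-1}^2\ll_kH_j^{-1}+T_j.
\]
By induction, and since $H_j\ge L/q_j^2$,
\begin{equation}\label{equ:iterated}
T_0\ll_k\sum_{j=1}^k\left(\frac{q_j^2}L\right)^{1/2^j}+T_k^{1/2^k}.
\end{equation}

It remains to bound $T_k$. Differencing turns $1_B$ into the indicator function of a box contained in $B$, and it turns $e(\xi\cdot z)$ into a constant of modulus $1$. So Lemma~\ref{lem:differenced} applies, with $w_i=q_ih_i$. As $q$ is squarefree, $(w_i,q_0)=(h_i,q_0)$. Summing over the $h_i$ by means of \eqref{equ:gcd}, we obtain
\[
T_k\ll_kq^\eps\left(\frac{q_0}L+\frac1{q_0^{1/2}}\right).
\]
Inserting this into \eqref{equ:iterated} proves Proposition~\ref{prop:double}. \qed

\section{Complete sums}\label{sec:complete}

We turn to Proposition~\ref{prop:complete}. It is trivial for bounded $p$, so we assume that $p$ is large. Sheaves have coefficients in $\overline{\mathbb Q}_\ell$ for a prime $\ell\ne p$, and this field is identified with $\mathbb C$. The trace function of a complex $P$ is denoted by $t_P$, and its cohomology sheaves by $\cH^i(P)$.

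\subsection{Results from the literature}

\subsubsection{The Kloosterman sheaf}
There is a lisse sheaf $\cK$ of rank $2$ on $\mathbb G_m$ over $\F_p$, pointwise pure of weight $0$, with trivial determinant and trace function $-\Kl(\,\cdot\,;p)$. We use the following properties.
\begin{enumerate}[{\rm(K1)}]
\item The invariants of $\cK$ under the inertia group at $0$ form a line, on which Frobenius has weight $-1$. See \cite[Chapter 7]{Katz}.
\item Let $\gamma_1,\dots,\gamma_t$ be distinct polynomials of degree one over $\overline\F_p$. Then $\bigoplus_j\gamma_j^*\cK$ has geometric monodromy group $\mathrm{SL}_2^t$. In particular, $\bigotimes_j\Sym^{r_j}\gamma_j^*\cK$ is geometrically irreducible for all $r_j\ge0$.
\item Let $\gamma_1,\dots,\gamma_s$ be polynomials of degree one over $\F_p$, one of which occurs an odd number of times in the list. Then $\sum_{n\in\F_p}e_p(vn)\prod_j\Kl(\gamma_j(n);p)\ll_sp^{1/2}$ for all $v$. See \cite[Corollary 1.6]{FKM}.
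\end{enumerate}
Property (K2) is the Goursat--Kolchin--Ribet criterion. It applies because $\cK$ has geometric monodromy group $\mathrm{SL}_2$, and no non-trivial element of $\mathrm{PGL}_2(\overline\F_p)$ carries $\cK$ to a rank one twist of itself. See \cite[Example 2.3 and Lemma 2.4]{FKM}.

\subsubsection{Perverse sheaves}
The next facts are in \cite[\S\S2.1, 4.1, 4.3, 5.1, 5.3]{BBD}, with the theory of weights resting on \cite{Deligne}. A perverse sheaf on $\A^d$ has \emph{full support} if it is non-zero at the generic point.
\begin{enumerate}[{\rm(P1)}]
\item Let $\cF$ be lisse, geometrically irreducible and pointwise pure of weight $w$ on a dense open set $\iota:V\hookrightarrow\A^d$. Then $P=\iota_{!*}(\cF[d])$ is geometrically irreducible and pure of weight $w+d$. The sheaf $\cH^{-d}(P)$ is the ordinary direct image $\iota_*\cF$.
\item Let $P$ be perverse, geometrically irreducible and pure of weight $w$. Then $\cH^i(P)$ has weights at most $w+i$. If the support has dimension $e$, then on a dense open subset of the support $P$ is a lisse sheaf placed in degree $-e$, pointwise pure of weight $w-e$.
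\item Let $P$ be a geometrically irreducible perverse sheaf on $\A^2$ with full support. Then $\cH^i(P)=0$ unless $i\in\{-2,-1\}$, and $\cH^{-1}(P)$ has finite support. For every line $D\subset\A^2$, the complex $P|_D[-1]$ is perverse.
\end{enumerate}

\subsubsection{The Fourier transform}
Deligne's Fourier transform in $d'$ of the coordinates of $\A^d$ has the following properties \cite[\S2]{KL}, \cite[\S1]{Laumon}. On trace functions it is, up to sign, the unnormalized Fourier transform in these coordinates. It commutes with specializing the other coordinates. It is an exact autoequivalence of the category of perverse sheaves, and it takes pure objects of weight $w$ to pure objects of weight $w+d'$. Its inverse is the transform for the conjugate additive character, followed by the Tate twist $(d')$, which lowers weights by $2d'$.

\subsubsection{Complexity}
Uniformity in $p$ comes from Sawin's quantitative sheaf theory~\cite{QST}. To each complex $P$ on $\A^d$ it attaches a complexity $c(P)$, which is at least $\sum_i\dim H_c^i(\A^d_{\overline\F_p},P)$ and does not increase on passing to a direct summand. Artin--Schreier sheaves and $\cK$, extended by zero, have complexity $O(1)$. Complexity remains bounded, independently of $p$, under tensor products, and under pullback and direct image with compact support by polynomial maps of bounded degree \cite[Theorem 1.1]{QST}. It also remains bounded on passing to an irreducible constituent of a perverse cohomology sheaf \cite[\S6]{QST}. In particular, it remains bounded under Fourier transforms, and the stalks of $P$ have dimension $O(c(P))$.

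\subsection{Sheaves with full support}

For an irreducible perverse sheaf with full support, the locus of large values has codimension at least two. This principle was applied to exponential sums by Katz and Laumon~\cite{KL} and by Fouvry and Katz~\cite{FK}. We need a version with a bound for the size of that locus.

\begin{lemma}[Few large values]\label{lem:pointwise}
Let $P$ be a geometrically irreducible perverse sheaf on $\A^2$ over $\F_p$, with full support, pure of weight $w$, and with $c(P)\le C$. Then $t_P(z)\ll_Cp^{(w-1)/2}$ for all $z\in\F_p^2$, and $t_P(z)\ll_Cp^{(w-2)/2}$ for all but $O_C(1)$ of them.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the finite set of geometric points at which $\cH^{-1}(P)$ is non-zero. By (P2), (P3) and the bound for stalks, the first estimate holds everywhere and the second holds outside $\mathcal E$.

To bound $|\mathcal E|$, consider $A=P^{\otimes4}$ over $\overline\F_p$. Its cohomology sheaves lie in degrees $-8,\dots,-4$, and those in degrees above $-8$ are supported on $\mathcal E$. Also $\cH^{-4}(A)=\cH^{-1}(P)^{\otimes4}$. The truncation triangle $\cH^{-8}(A)[8]\to A\to\tau_{>-8}A$ gives an exact sequence
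\[
H_c^{-4}(\A^2,A)\longrightarrow\bigoplus_{z\in\mathcal E}\cH^{-1}(P)_z^{\otimes4}\longrightarrow H_c^5(\A^2,\cH^{-8}(A)).
\]
The last group vanishes, since $\A^2$ has dimension $2$. Hence $|\mathcal E|\le c(A)\ll_C1$.
\end{proof}

\subsection{The support of the Fourier transform}\label{ssec:support}

Fix $a\in\F_p^\times$, an integer $t\ge2$, distinct points $(b_1,c_1),\dots,(b_t,c_t)\in\F_p^2$ and integers $r_1,\dots,r_t\ge1$. Put
\[
f_j(m,n)=a(m+b_j)(n+c_j),\qquad V=\{f_1\cdots f_t\ne0\}\subset\A^2.
\]
With $\iota:V\hookrightarrow\A^2$ the inclusion, define
\[
\cF=\bigotimes_{j=1}^t\Sym^{r_j}f_j^*\cK,\qquad P=\iota_{!*}(\cF[2]).
\]
If $m_0\in\overline\F_p$ differs from all $-b_j$, the polynomials $f_j(m_0,n)$ in $n$ are distinct and of degree one. By (K2), the restriction of $\cF$ to the line $m=m_0$ is geometrically irreducible, and hence so is $\cF$. By (P1), $P$ is geometrically irreducible and pure of weight $2$. Its Fourier transform $\widehat P$ in both variables is therefore geometrically irreducible and pure of weight $4$.

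\begin{lemma}[Full support]\label{lem:support}
The perverse sheaf $\widehat P$ has full support.
\end{lemma}

\begin{proof}
The points $(b_j,c_j)$ are distinct and $t\ge2$. After interchanging the coordinates if necessary, we may thus assume that the $b_j$ are not all equal. Let $G$ be the Fourier transform of $P$ in the variable $n$ alone. It is a complex on the $(m,v)$-plane, and $\widehat P$ is its Fourier transform in $m$.

Suppose that the support $Z$ of $\widehat P$ in the $(u,v)$-plane has dimension at most $1$. We compute the weights of $G$ along the line $m=-b_1$ in two ways.

\medskip
\textbf{Step 1: Purity of the stalks of $G$.} By (P2), there is a dense open subset $\Omega$ of the $v$-line with the following property. For each $v_0\in\Omega(\overline\F_p)$, the set $Z\cap\{v=v_0\}$ is finite, possibly empty, and at each of its points the stalk of $\widehat P$ is concentrated in degree $-1$ and pure of weight $3$. Indeed, if $v$ is constant on $Z$ we remove that value, and otherwise we remove the $v$-coordinates of the finitely many points of $Z$ outside the open set in (P2).

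By Fourier inversion in the first variable, the stalk of $G$ at any point $(m_0,v_0)$ with $v_0\in\Omega$ is a direct sum of these finitely many stalks, each tensored with a stalk of an Artin--Schreier sheaf, then shifted by $[1]$ and twisted by $(1)$. Consequently
\begin{equation}\label{equ:pure}
\text{all Frobenius eigenvalues of $G$ at all closed points of $\A^1\times\Omega$ have weight $1$.}
\end{equation}
No value of $m_0$ is excluded here.

\medskip
\textbf{Step 2: A constituent of lower weight.} Let $D$ be the line $m=-b_1$ in the $(m,n)$-plane, and let $D^\circ\subset D$ be the complement of the points $n=-c_j$. On $D^\circ$, the sheaf $\cH^{-2}(P)=\iota_*\cF$ consists of the invariants of $\cF$ under the local monodromy around $D$.

If $b_j=b_1$, then $f_j$ is smooth near $D^\circ$ and has $D^\circ$ as its zero locus there. By (K1) and smooth base change, the invariants of $f_j^*\cK$ form a geometrically constant sheaf on $D^\circ$ of rank one and weight $-1$. Its $r_j$-th power lies in the invariants of $\Sym^{r_j}f_j^*\cK$.

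If $b_j\ne b_1$, then $f_j^*\cK$ is lisse near $D^\circ$. Its restriction to $D^\circ$ is $\gamma_j^*\cK$, where $\gamma_j(n)=a(b_j-b_1)(n+c_j)$. These $\gamma_j$ are distinct polynomials of degree one, and there is at least one of them.

A tensor product of invariant subspaces is invariant. Hence $(\iota_*\cF)|_{D^\circ}$ contains the subsheaf
\[
\cT=\mathcal L\otimes\bigotimes_{j:\,b_j\ne b_1}\Sym^{r_j}\gamma_j^*\cK,
\]
where $\mathcal L$ has rank one and weight $-\rho$, with $\rho=\sum_{j:\,b_j=b_1}r_j\ge1$. This sheaf is pointwise pure of weight $-\rho$ and has rank at least $2$. By (K2) it is geometrically irreducible. Let $T$ be the intermediate extension of $\cT[1]$ to $D$. Then $T$ is pure of weight $1-\rho$, and it is a Jordan--H\"older constituent of $P|_D[-1]$, which is perverse by (P3).

\medskip
\textbf{Step 3: Comparison of weights.} The restriction of $G[-1]$ to $m=-b_1$ is the one-variable Fourier transform $\FT(P|_D[-1])$. By exactness, it has the constituent $\FT(T)$, which is geometrically irreducible and pure of weight $2-\rho$. If $\FT(T)$ were supported at a point, Fourier inversion would force $T$ to have rank one. So $\FT(T)$ has full support, and by (P2) it is generically a non-zero lisse sheaf in degree $-1$, pointwise pure of weight $1-\rho$.

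On a small enough dense open subset of the $v$-line, every constituent of $\FT(P|_D[-1])$ is a lisse sheaf in degree $-1$, possibly zero. At points of this set, the Frobenius eigenvalues of $\FT(T)$ occur among those of $\FT(P|_D[-1])$. Thus $G$ has an eigenvalue of weight $1-\rho<1$ at $(-b_1,v_0)$ for all but finitely many $v_0$. This contradicts \eqref{equ:pure}.
\end{proof}

\subsection{Proof of Proposition 2}

Let $\Phi$ be as in Definition~\ref{def:admissible}. All implied constants may depend on $s$.

\subsubsection{Part {\rm(i)}}
If $m+b_j=0$ for some $j$, then $\Phi(m,n)$ has the factor $\Kl(0;p)=-p^{-1/2}$ for every $n$, and the bound is trivial. Otherwise the polynomials $a(m+b_j)(n+c_j)$ in $n$ have degree one, and two of them agree exactly when the corresponding points $(b_j,c_j)$ agree. One of them therefore occurs an odd number of times, and (K3) applies.

\subsubsection{Part {\rm(ii)}}
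Changing a bounded function on $O(1)$ lines, while keeping it bounded, changes its Fourier transform by $O(p)$ at every frequency. We may thus ignore the lines $m=-b_j$ and $n=-c_j$.

Group together equal points $(b_j,c_j)$. Since $\det\cK$ is trivial, $\cK^{\otimes\mu}$ is a direct sum of sheaves $\Sym^r\cK$ with $0\le r\le\mu$ and $r\equiv\mu$ mod $2$. So, away from the lines, $\pm\Phi$ is a sum of $O(1)$ trace functions of sheaves $\bigotimes_j\Sym^{r_j}f_j^*\cK$, where $j$ now runs over the distinct points. At least two points have odd multiplicity, so each of these sheaves has at least two positive $r_j$. After dropping the factors with $r_j=0$, we are left with sheaves $\cF$ as in Section~\ref{ssec:support}, with $\sum_jr_j\le s$. It suffices to prove (ii) with $1_Vt_{\cF}$ in place of $\Phi$.

\medskip
The sheaf $\iota_!\cF$ is a direct summand of a tensor product of at most $s$ pullbacks of $\cK$, extended by zero, under maps of degree $2$. It therefore has complexity $O(1)$. The perverse sheaf $P$ is a quotient of the zeroth perverse cohomology sheaf of $\iota_!\cF[2]$, so $c(P)\ll1$, and then also $c(\widehat P)\ll1$.

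We apply Lemma~\ref{lem:pointwise} to $P$, with $w=2$. The function $t_P-1_Vt_{\cF}$ is supported on the $O(p)$ points outside $V$. It is $O(1)$ at all but $O(1)$ of them, and $O(p^{1/2})$ at the rest. Hence, for every $(u,v)$,
\[
\sum_{(m,n)\in V(\F_p)}t_{\cF}(m,n)e_p(um+vn)=t_{\widehat P}(u,v)+O(p).
\]
By Lemma~\ref{lem:support}, we may also apply Lemma~\ref{lem:pointwise} to $\widehat P$, with $w=4$. It gives $t_{\widehat P}(u,v)\ll p$ for all but $O(1)$ pairs $(u,v)$. This proves Proposition~\ref{prop:complete}, and with it Theorems~\ref{thm:divisor} and~\ref{thm:boxes}. \qed

\end{document}
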